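\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dW}[1]{d_{\mathrm{W}_{#1}}}

\begin{document}

\title{A short proof of Wasserstein distance error bounds for the multivariate normal approximation of the maximum likelihood estimator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-12mm}

\begin{abstract}
We give a short and elementary proof of the $\mathcal{O}(n^{-1/2})$ bounds of Anastasiou and Gaunt on the $p$-Wasserstein distance between the standardised multi-parameter MLE and the multivariate normal distribution. One argument covers all $p\geq1$, under the original assumptions, and lowers the numerical constant from $14$ to $6$. The original proof relies on a multivariate central limit theorem of Bonis. We prove the required limit theorem directly, from an identity that expresses the conditional mean of a sum observed in Gaussian noise through the hyperbolic tangent. The proof uses no truncation, Hermite expansion, Stein equation or stochastic calculus.
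\end{abstract}

\noindent\textbf{Keywords:} Maximum likelihood estimation; multivariate normal approximation; Wasserstein distance; exchangeable pairs

\noindent\textbf{AMS 2020 Subject Classification:} Primary 60F05; 62E17; 62F12

\section{Introduction}

In a regular parametric model, the maximum likelihood estimator (MLE) based on $n$ observations is approximately normal, and it is natural to ask for a bound on the error at a fixed sample size. Bounds of order $n^{-1/2}$ were found for a single parameter by \cite{ar17}, in the bounded Wasserstein metric, and by \cite{p17}, in the Kolmogorov metric. Several parameters were treated in \cite{a18}, for smooth test functions. Anastasiou and Gaunt \cite{ag21} then obtained the same order for the multi-parameter MLE in the $p$-Wasserstein metrics.

The proof in \cite{ag21} has two parts. A Taylor expansion shows that the standardised MLE is close to the standardised score, which is a sum of independent random vectors. A central limit theorem of Bonis \cite{bonis} is then quoted to compare this sum with a normal vector. Almost all of the difficulty lies in the quoted theorem. Its proof truncates an exchangeable pair at a time-dependent level along the Ornstein--Uhlenbeck flow, expands in multivariate Hermite polynomials, estimates the tensor coefficients of every order and, for $p>2$, applies hypercontractivity. An approximation argument then removes auxiliary smoothness assumptions.

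Other proofs have since been given. For $p=1$, Fang and Koike \cite{fk22} found a lighter argument, in which one smooths the test function, bounds the derivatives of the solution of the Stein equation up to order four, and symmetrises a Taylor remainder. For general $p$, the method of \cite{bonis} was refined in \cite{fk23}. Recently, Fang, Su, Wang and Wang \cite{fsww} obtained the optimal dependence on the dimension by combining it with the F\"ollmer process, and Ruan \cite{ruan} proved a coordinatewise version for $p=2$. These last three works all retain the truncation and the Hermite series.

In this paper, we prove the bounds of \cite{ag21} in full (Theorem \ref{thm:mle}), including the central limit theorem on which they rest (Theorem \ref{thm:sum}). The new ingredient is Lemma \ref{lem:tanh}. The series in \cite{bonis} arises from an identity involving the \emph{arithmetic} mean of two Gaussian densities. We use their \emph{harmonic} mean instead. An unbounded likelihood ratio is thereby replaced by a hyperbolic tangent, and what remains is to estimate one conditional variance and one conditional mean by means of $|\tanh x|\leq\min\{1,|x|\}$. Beyond the standard properties of Wasserstein distances, the only result we quote is Rosenthal's inequality, and this is needed only for $p>2$.

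Several ideas are borrowed. The reduction to the score is that of \cite{ag21}. Lemma \ref{lem:path} is the transport inequality of Otto and Villani \cite{ov}, in the form used in \cite{bonis}; our proof is the usual differentiation of a Wasserstein distance along a curve (see \cite[Chapter 8]{ags}). Resampling one summand is due to Stein \cite{stein}, and using it to produce a term with conditional mean zero is due to Bonis \cite{bonis}. The harmonic mean is the one that appears in Barker's acceptance rule \cite{barker}; equivalently, $\tanh$ gives the posterior mean of a random sign observed in Gaussian noise. To our knowledge, it has not previously been used for this problem.

Section \ref{sec:setting} contains the assumptions and the two lemmas. The main results are stated and proved in Section \ref{sec:main}. Appendix \ref{app} contains an example and a calculation on the role of the dimension, neither of which is used in the proofs.

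\section{Setting}\label{sec:setting}

\subsection{Regularity conditions}\label{sec:reg}

Let $X=(X_1,\ldots,X_n)$ be an i.i.d.\ sample of random vectors with density or mass function $f(\cdot|\theta_0)$, where $\theta_0$ belongs to an open set $\Theta\subset\R^d$. Write $\ell(\theta;x)=\sum_{i=1}^n\log f(x_i|\theta)$ and $\partial_j=\partial/\partial\theta_j$. We suppose that the MLE $\hat\theta$ exists and is unique. Let $\mathcal{B}$ be the box with opposite corners $\theta_0$ and $\hat\theta$, and let $\mathcal{C}$ be the list of its $2^d$ corners, that is, of the vectors $\tilde\theta$ with $\tilde\theta_m\in\{\theta_{0,m},\hat\theta_m\}$ for each $m$. The conditions of \cite{ag21} are the following.

\begin{itemize}[leftmargin=0.95in,itemsep=1pt]
\item[(R.C.1)] The map $\theta\mapsto f(\cdot|\theta)$ is injective.
\item[(R.C.2)] The score is centred: $\E_\theta[\nabla\ell(\theta;X)]=0$ for $\theta\in\Theta$.
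\item[(R.C.3)] The Fisher information $I(\theta)$ of one observation is finite and positive definite, and $nI(\theta)=\E_\theta[\nabla\ell\,\nabla\ell^{\intercal}]=-\E_\theta[\nabla^2\ell]$.
\item[(R.C.4''($p$))] The third order partial derivatives of $\ell$ exist on $\Theta$ and satisfy
\[|\partial_q\partial_l\partial_j\ell(\theta;x)|\leq M_{qlj}(\theta;x),\]
where $M_{qlj}$ is monotonic in each coordinate of $\theta$ when the others are held fixed. Moreover, $(\hat\theta_l-\theta_{0,l})(\hat\theta_q-\theta_{0,q})M_{qlj}(\tilde\theta;X)$ has a finite absolute moment of order $p$ for each $\tilde\theta\in\mathcal{C}$.
\end{itemize}

In \cite{ag21}, the score is expanded between $\theta_0$ and $\hat\theta$, and $M_{qlj}$ is compared with its values on $\mathcal{C}$. It is thus understood there, as it is here, that the segment from $\theta_0$ to $\hat\theta$ lies in $\Theta$, and that $M_{qlj}$ is defined and monotonic on $\mathcal{B}$ as well as on $\Theta$. This is automatic when $\Theta$ is a product of intervals. Without some such convention the result is false; see Appendix \ref{app:gap}.

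\subsection{Probability metrics}

We write $|\cdot|$ for the Euclidean norm and $\|Y\|_p=(\E|Y|^p)^{1/p}$. Throughout, $Z\sim\mathrm{MVN}(0,I_d)$ has density $\phi$, and $N\sim\mathrm{N}(0,1)$. The $p$-Wasserstein distance $\dW{p}(Y,Y')$ is the infimum of $\|Y-Y'\|_p$ over all couplings of the two laws. The infimum is attained, satisfies the triangle inequality and is nondecreasing in $p$; see \cite[Chapters 4 and 6]{villani}.

\begin{lemma}\label{lem:path}
Let $p\geq2$, and let $S$ be independent of $Z$ with $\|S\|_p<\infty$. The function $\delta(t)=\dW{p}(S\cos t+Z\sin t,Z)$ is Lipschitz. At each $t\in(0,\pi/2)$ at which it is differentiable,
\begin{equation}\label{eq:path}
|\delta'(t)|\leq\sin t\,\big\|\E[S-rZ\,|\,rS+Z]\big\|_p,\qquad r=\cot t.
\end{equation}
\end{lemma}

\begin{proof}
Put $Y_t=S\cos t+Z\sin t$. Then $|\delta(t)-\delta(s)|\leq\|Y_t-Y_s\|_p\leq|t-s|(\|S\|_p+\|Z\|_p)$.

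Fix a point $t$ of differentiability. If $\delta(t)=0$, then $t$ is a minimum and $\delta'(t)=0$. Otherwise, draw a standard normal vector $Z^*$ that is optimally coupled to $Y_t$ and is conditionally independent of $(S,Z)$ given $Y_t$. The function $s\mapsto\E|Y_s-Z^*|^p-\delta(s)^p$ is nonnegative and vanishes at $t$, so its derivative vanishes there. With $\dot Y_t=\mathrm{d}Y_t/\mathrm{d}t$, dominated convergence gives
\[\delta(t)^{p-1}\delta'(t)=\E\big[|Y_t-Z^*|^{p-2}\langle Y_t-Z^*,\dot Y_t\rangle\big].\]
By conditional independence, we may replace $\dot Y_t$ here by $\E[\dot Y_t|Y_t]$. H\"older's inequality then yields $|\delta'(t)|\leq\|\E[\dot Y_t|Y_t]\|_p$. Finally, $Y_t=(rS+Z)\sin t$ and $\dot Y_t=-(S-rZ)\sin t$.
\end{proof}

\subsection{An identity for exchangeable pairs}

Let $\zeta_1,\ldots,\zeta_n$ be independent centred random vectors in $\R^d$, and let $(\zeta_1',\ldots,\zeta_n')$ be an independent copy of this family. Both families are independent of $Z$. For $r>0$, set
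\begin{equation}\label{eq:U}
S=\sum_{i=1}^n\zeta_i,\qquad D_i=\zeta_i-\zeta_i',\qquad U_i=\frac r2\langle D_i,Z\rangle+\frac{r^2}{4}|D_i|^2.
\end{equation}

\begin{lemma}\label{lem:tanh}
With $Y=rS+Z$, we have
\begin{equation}\label{eq:tanh}
\E[S\,|\,Y]=\E\bigg[\sum_{i=1}^nD_i\tanh U_i\,\bigg|\,Y\bigg].
\end{equation}
\end{lemma}

\begin{proof}
Fix $i$ and put $S'=S-D_i$. Since $e^{2U_i}=\phi(Z)/\phi(Z+rD_i)$,
\[1-\tanh U_i=\frac{2}{1+e^{2U_i}}=\frac{2\phi(Y-rS')}{\phi(Y-rS)+\phi(Y-rS')}.\]
Given $(S,S')$, the vector $Y$ has density $\phi(y-rS)$. Hence, for bounded measurable $g$,
\begin{equation}\label{eq:harm}
\E[D_i(1-\tanh U_i)g(Y)]=\int_{\R^d}g(y)\,\E\bigg[(S-S')\frac{2\phi(y-rS)\phi(y-rS')}{\phi(y-rS)+\phi(y-rS')}\bigg]\dd y=0,
\end{equation}
because exchanging $\zeta_i$ and $\zeta_i'$ exchanges $S$ and $S'$, and so changes the sign of the inner expectation. Thus $\E[D_i\tanh U_i|Y]=\E[D_i|Y]$. This equals $\E[\zeta_i|Y]$, since $\zeta_i'$ is centred and independent of $Y$. Now sum over $i$.
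\end{proof}

\begin{remark}
Any symmetric mean of the two densities could be used in \eqref{eq:harm}. The arithmetic mean leads to the term $D_i(1+e^{-2U_i})$, whose Hermite expansion is the series of \cite{bonis}. Since $\E[e^{-4U_i}|D_i]=e^{r^2|D_i|^2}$, that choice forces one to truncate $D_i$.
\end{remark}

\section{Main results and proofs}\label{sec:main}

Following \cite{ag21}, we write
\begin{gather*}
Q=\hat\theta-\theta_0,\qquad W=\sqrt n\,[I(\theta_0)]^{1/2}Q,\qquad \tilde V=[I(\theta_0)]^{-1/2},\\
T_{lj}=\partial_l\partial_j\ell(\theta_0;X)+n[I(\theta_0)]_{lj},\qquad \xi_i=\tilde V\nabla\log f(X_i|\theta_0).
\end{gather*}
We also put $m_k=\max_{1\leq j\leq d}\E|\xi_{1,j}|^k$. The indices $j,k,l,q$ in the sums below run from $1$ to $d$, and $C_p$ denotes a constant that depends only on $p$ and may change from line to line.

\begin{theorem}\label{thm:mle}
Let $p\geq1$. In the setting of Section \ref{sec:reg}, suppose that (R.C.1)--(R.C.3) and (R.C.4''($p$)) hold, and that $\E|\xi_1|^{\max\{p,2\}+2}$, $\E|Q_l|^{2p}$ and $\E|T_{lj}|^{2p}$ are finite for all $l,j$. Then
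\begin{equation}\label{eq:main}
\dW{p}(W,Z)\leq\frac{1}{\sqrt n}\big(K_{1,p}+K_{2,p}+K_{3,p}\big),
\end{equation}
where
\begin{align*}
K_{1,p}&=\begin{cases}6d^{5/4}\sqrt{m_4},&1\leq p\leq2,\\[2pt] C_p\big(d^{5/4}\sqrt{m_4}+d^{1/2+1/p}m_{p+2}^{1/p}\big),&p>2,\end{cases}\\
K_{2,p}&=d^{3-3/p}\bigg(\sum_{k,j,l}|\tilde V_{kj}|^p\sqrt{\E|Q_l|^{2p}}\sqrt{\E|T_{lj}|^{2p}}\bigg)^{1/p},\\
K_{3,p}&=\frac{d^{4-4/p}}{2}\bigg(\sum_{k,j,l,q}|\tilde V_{kj}|^p\sum_{\tilde\theta\in\mathcal{C}}\E\big|Q_lQ_qM_{qlj}(\tilde\theta;X)\big|^p\bigg)^{1/p}.
\end{align*}
\end{theorem}

The term $K_{1,p}$ comes from the following central limit theorem.

\begin{theorem}\label{thm:sum}
Let $\zeta_1,\ldots,\zeta_n$ be independent centred random vectors in $\R^d$ whose sum $S$ has covariance matrix $I_d$. Put $L_k=\sum_{i=1}^n\E|\zeta_i|^k$. If $L_4<\infty$, then
\begin{equation}\label{eq:clt2}
\dW{2}(S,Z)\leq6d^{1/4}\sqrt{L_4}.
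\end{equation}
If $p>2$ and $L_{p+2}<\infty$, then
\begin{equation}\label{eq:cltp}
\dW{p}(S,Z)\leq C_p\big(d^{1/4}\sqrt{L_4}+L_{p+2}^{1/p}\big).
\end{equation}
\end{theorem}

\begin{remark}
\textbf{(1)} The case $p=1$ of Theorem \ref{thm:mle} is Theorem 3.1 of \cite{ag21}, and the case $p\geq2$ is Theorem 3.3 of \cite{ag21}, with $6$ in place of $14$ for $p=1,2$. The single-parameter variant \cite[Theorem 3.2]{ag21} does not rely on \cite{bonis}. It follows, as it does there, from \eqref{eq:lin} below and the classical univariate third moment bound.

\smallskip\noindent
\textbf{(2)} Theorem \ref{thm:sum} supplies exactly the powers of $d$ that appear in \cite{ag21}. Sharper dependence on $d$ is available in \cite{bonis,fsww}. In Appendix \ref{app:dim}, we show that our estimates also yield the optimal isotropic 2-Wasserstein bound of \cite{fsww}, if their transport inequality is used in place of Lemma \ref{lem:path}.
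\end{remark}

\noindent\emph{Proof of Theorem \ref{thm:sum}.} Let $p\geq2$. We use the notation \eqref{eq:U} with $r=\cot t$, and put $\beta_k=\sum_i\E|D_i|^k$ and $A_i=D_i\tanh U_i$. Define
\[F=\sum_i\big(A_i-\E[A_i|Z]\big),\qquad B=rZ-\sum_i\E[A_i|Z].\]
By Lemma \ref{lem:tanh}, $\E[S-rZ|Y]=\E[F-B|Y]$. The function $\delta$ of Lemma \ref{lem:path} satisfies $\delta(0)=\dW{p}(S,Z)$ and $\delta(\pi/2)=0$, so Jensen's inequality gives
\begin{equation}\label{eq:split}
\dW{p}(S,Z)\leq\int_0^{\pi/2}\big(\|F\|_p+\|B\|_p\big)\sin t\dd t.
\end{equation}
Write
\[U_i=a_i^2+a_iN_i,\qquad a_i=r|D_i|/2,\qquad N_i=\langle D_i,Z\rangle/|D_i|,\]
with $N_i=Z_1$ if $D_i=0$. Given $D_i$, the variable $N_i$ is standard normal. Minkowski's integral inequality, applied to the average over $D_i$, therefore shows that
\begin{equation}\label{eq:mink}
\big\|\E[g(D_i)h(N_i)|Z]\big\|_s\leq\E[g(D_i)]\,\|h(N)\|_s,\qquad g,h\geq0,\quad s\geq1.
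\end{equation}

\smallskip\noindent\emph{The term $B$.} The law of $D_i$ is symmetric, and changing the sign of $D_i$ changes the sign of $a_iN_i$. Since $\tanh'=1-\tanh^2$,
\[\E[A_i|Z]=\tfrac12\E\big[D_i\{\tanh(a_i^2+a_iN_i)-\tanh(a_i^2-a_iN_i)\}\,\big|\,Z\big]=\E[(1-w_i)a_iN_iD_i|Z],\]
where $w_i=\frac12\int_{-1}^1\tanh^2(a_i^2+sa_iN_i)\dd s$. From $|\tanh x|\leq\min\{1,|x|\}$ we get
\begin{equation}\label{eq:w}
0\leq w_i\leq\min\{1,\,a_i^4+a_i^2N_i^2/3\}\leq\min\{1,\,a_i^2(1+N_i^2/3)\}.
\end{equation}
Now $a_iN_iD_i=\frac r2D_iD_i^{\intercal}Z$ and $\sum_i\E[D_iD_i^{\intercal}]=2I_d$, so
\begin{equation}\label{eq:B}
B=\sum_i\E[w_ia_iN_iD_i|Z]=r\bigg(\frac12\sum_i\E[w_iD_iD_i^{\intercal}|Z]\bigg)Z.
\end{equation}
The matrix in brackets lies between $0$ and $I_d$, whence $|B|\leq r|Z|$. Alternatively, applying \eqref{eq:w} and \eqref{eq:mink} to the first expression in \eqref{eq:B} gives $\|B\|_p\leq c_pr^3\beta_4/8$, where $c_p=\|N+N^3/3\|_p$. As $\sin t\dd t=(1+r^2)^{-3/2}|\mathrm{d}r|\leq r^{-3}|\mathrm{d}r|$, we obtain
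\begin{equation}\label{eq:intB}
\int_0^{\pi/2}\|B\|_p\sin t\dd t\leq\int_0^\infty\min\bigg\{\frac{\|Z\|_p}{r^2},\frac{c_p\beta_4}{8}\bigg\}\dd r=\sqrt{\frac{c_p\|Z\|_p\beta_4}{2}}.
\end{equation}

\smallskip\noindent\emph{The term $F$ for $p=2$.} Since $\tanh$ is 1-Lipschitz and $\tanh(a^2)\leq\min\{1,a^2\}\leq a$ for $a\geq0$,
\begin{equation}\label{eq:A}
|\tanh U_i|\leq\min\{1,\,a_i(1+|N_i|)\}.
\end{equation}
The $A_i$ are independent given $Z$, and $\E(1+|N|)^2\leq4$, so
\begin{equation}\label{eq:F2}
\|F\|_2^2\leq\sum_i\E|A_i|^2\leq r^2\beta_4.
\end{equation}
We have $\int_0^{\pi/2}r\sin t\dd t=1$, $c_2^2=14/3$ and $\|Z\|_2=\sqrt d$. Hence \eqref{eq:split}, \eqref{eq:intB} and \eqref{eq:F2} give
\[\dW{2}(S,Z)\leq(1+1.04\,d^{1/4})\sqrt{\beta_4}.\]
This proves \eqref{eq:clt2}, because $2.04\sqrt8<6$ and
\[\E|D_i|^4=2\E|\zeta_i|^4+2(\E|\zeta_i|^2)^2+4\E\langle\zeta_i,\zeta_i'\rangle^2\leq8\E|\zeta_i|^4.\]

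\smallskip\noindent\emph{The term $F$ for $p>2$.} Rosenthal's inequality states that independent centred random vectors $V_i$ in a Euclidean space of any dimension satisfy
\[\E\Big|\sum_iV_i\Big|^p\leq C_p\Big\{\Big(\sum_i\E|V_i|^2\Big)^{p/2}+\sum_i\E|V_i|^p\Big\};\]
see \cite{p94}. We apply it conditionally on $Z$. By \eqref{eq:A}, $|A_i|^k\leq|D_i|^ka_i^2(1+|N_i|)^2$ for $k=2$ and $k=p$. Using \eqref{eq:mink} with $s=p/2$, we find that
\[\|F\|_p\leq C_p\bigg\{\Big\|\sum_i\E\big[|A_i|^2\big|Z\big]\Big\|_{p/2}^{1/2}+\Big(\sum_i\E|A_i|^p\Big)^{1/p}\bigg\}\leq C_p\big(r\sqrt{\beta_4}+r^{2/p}\beta_{p+2}^{1/p}\big).\]
Both $r\sin t$ and $r^{2/p}\sin t$ are at most $1$. Also $\|Z\|_p\leq\sqrt d\,\|N\|_p$ and $\beta_k\leq2^kL_k$. Thus \eqref{eq:cltp} follows from \eqref{eq:split} and \eqref{eq:intB}. \hfill$\Box$

\bigskip

\noindent\emph{Proof of Theorem \ref{thm:mle}.} Let $S=n^{-1/2}\tilde V\nabla\ell(\theta_0;X)=n^{-1/2}\sum_i\xi_i$. By the triangle inequality,
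\begin{equation}\label{eq:tri}
\dW{p}(W,Z)\leq\dW{p}(S,Z)+\|W-S\|_p.
\end{equation}
By (R.C.2) and (R.C.3), Theorem \ref{thm:sum} applies to $\zeta_i=\xi_i/\sqrt n$, and $L_k\leq n^{1-k/2}d^{k/2}m_k$ for $k\geq2$. Since $\dW{p}\leq\dW{2}$ for $p\leq2$, the first term in \eqref{eq:tri} is at most $K_{1,p}/\sqrt n$ for every $p\geq1$.

We turn to the second term, and suppress the argument $X$. A function that is monotonic in each coordinate attains its maximum over a box at a corner. Therefore
\[|\partial_q\partial_l\partial_j\ell|\leq M^*_{qlj}:=\max_{\tilde\theta\in\mathcal{C}}|M_{qlj}(\tilde\theta)|\quad\text{on }\mathcal{B}\cap\Theta.\]
For $s\in[0,1]$, join $\theta_0$ to $\theta_0+sQ$ by a staircase path that is monotonic in each coordinate and is close enough to the segment to stay in $\Theta$. The mean value theorem on each step gives
\begin{equation}\label{eq:hess}
|\partial_l\partial_j\ell(\theta_0+sQ)-\partial_l\partial_j\ell(\theta_0)|\leq s\sum_q|Q_q|M^*_{qlj}.
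\end{equation}
The same reasoning on small cubes in $\Theta$ shows that the second order partial derivatives of $\ell$ are continuous. As $\nabla\ell(\hat\theta)=0$, we have $-\partial_j\ell(\theta_0)=\sum_lQ_l\int_0^1\partial_l\partial_j\ell(\theta_0+sQ)\dd s$, that is,
\[n[I(\theta_0)Q]_j-\partial_j\ell(\theta_0)=\sum_lQ_lT_{lj}+\sum_lQ_l\int_0^1\big\{\partial_l\partial_j\ell(\theta_0+sQ)-\partial_l\partial_j\ell(\theta_0)\big\}\dd s.\]
Applying $\tilde V$ to the vector on the left gives $\sqrt n(W-S)$. So, by \eqref{eq:hess},
\begin{equation}\label{eq:lin}
\sqrt n\,|W-S|\leq\sum_{k,j,l}|\tilde V_{kj}Q_lT_{lj}|+\frac12\sum_{k,j,l,q}|\tilde V_{kj}Q_lQ_q|M^*_{qlj}.
\end{equation}
A sum of $\nu$ random variables $b_1,\ldots,b_\nu$ has $L^p$ norm at most $\nu^{1-1/p}(\sum_m\E|b_m|^p)^{1/p}$. We use this with $\nu=d^3$ and the Cauchy--Schwarz inequality for the first sum in \eqref{eq:lin}, and with $\nu=d^4$ and $(M^*_{qlj})^p\leq\sum_{\tilde\theta\in\mathcal{C}}|M_{qlj}(\tilde\theta)|^p$ for the second. The result is $\sqrt n\,\|W-S\|_p\leq K_{2,p}+K_{3,p}$, and \eqref{eq:main} follows from \eqref{eq:tri}. \hfill$\Box$

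\appendix

\section{A further example and calculation}\label{app}

\subsection{A parameter space with a gap}\label{app:gap}

Let $b>0$, $\Theta=(-\infty,1)\cup(b+1,\infty)$ and $\theta_0=0$. Take $f(\cdot|\theta)$ to be the $\mathrm{N}(\theta,1)$ density for $\theta<1$, and the $\mathrm{N}(\theta-b,1)$ density for $\theta>b+1$. The four regularity conditions hold with $M_{111}=0$, and $T_{11}=0$, so the right-hand side of \eqref{eq:main} does not depend on $b$. However, $\hat\theta=\bar X+b\mathbf{1}_{\{\bar X>1\}}$ almost surely, and so
\[\dW{1}(W,Z)\geq\E W=b\sqrt n\,\mathbb{P}(\bar X>1),\]
which is unbounded in $b$. The convention at the end of Section \ref{sec:reg} therefore cannot be dropped, either here or in \cite{ag21}.

\subsection{Dependence on the dimension}\label{app:dim}

Take $p=2$ and identity covariance in \cite[Proposition 3.2]{fsww}, and substitute $r=(e^{2t}-1)^{-1/2}$. That result then states that, for a centred square integrable $S$ independent of $Z$,
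\[\dW{2}(S,Z)^2\leq4\int_0^\infty\frac{r}{(1+r^2)^3}\big\|\E[S-rZ\,|\,rS+Z]\big\|_2^2\dd r.\]
In the setting of Theorem \ref{thm:sum}, the squared norm is at most $\|F-B\|_2^2=\|F\|_2^2+\|B\|_2^2$, since $\E[F|Z]=0$. By \eqref{eq:F2} and $\int_0^\infty r^3(1+r^2)^{-3}\dd r=1/4$, the contribution of $F$ is at most $\beta_4$.

For $B$, note that $\sum_i\E\langle D_i,u\rangle^2=2$ for every unit vector $u$. The Cauchy--Schwarz inequality in \eqref{eq:B} thus gives $|B|^2\leq2\sum_i\E[w_i^2a_i^2N_i^2|Z]$. We now use \eqref{eq:w}, the substitution $a=r|D_i|/2$ and the formula $\int_0^\infty a^{-3}\min\{1,c^2a^4\}\dd a=c$ for $c>0$. The contribution of $B$ is at most
\[4\int_0^\infty r^{-5}\|B\|_2^2\dd r\leq\frac{\beta_4}{2}\,\E\big[N^2(1+N^2/3)\big]=\beta_4.\]
Hence $\dW{2}(S,Z)^2\leq2\beta_4$. This is the isotropic fourth moment bound of \cite{fsww}, with the same constant. It allows one to take $K_{1,p}=4d\sqrt{m_4}$ for $p\leq2$.

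\end{document}
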